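\documentclass{amsproc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\Ahat}{\widehat{A}}
\newcommand{\st}{\,|\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Formal duality for ground states and tight packings]
{Formal duality for symmetric ground states\\ and tight packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52C17, 11H31; Secondary 05B10, 05B40}

\begin{abstract}
Cohn, Kumar, and Sch\"urmann observed that Gaussian ground states in low
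dimensions seem to come in formally dual pairs. We prove that this is so, for
every Gaussian, among periodic configurations whose particles have a suitable
Weyl group symmetry. The resulting families contain all but one of the
structures they found. We also determine which of the tight packings of Conway
and Sloane, in up to nine dimensions, have formal duals, answering a question of
Cohn, Kumar, Reiher, and Sch\"urmann. Apart from lattices there are exactly six.
\end{abstract}

\maketitle

\section{Introduction}

By Poisson summation, a lattice minimizes the energy for the Gaussian potential
$G_c(x)=\exp(-\pi c|x|^2)$ among lattices of density one exactly when its dual
does so for $G_{1/c}$. Nothing similar is known for general periodic
configurations. Nevertheless, the energy minimizers found numerically by Cohn,
Kumar, and Sch\"urmann \cite{CKS} obey the same rule even when they are not
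lattices: they come in \emph{formally dual} pairs, in which the pair correlation
of each configuration is the diffraction pattern of the other. In this paper, we
prove this duality under a symmetry hypothesis, and we find all the formal duals
among the conjecturally densest packings in up to nine dimensions.

Recall that $D_n$ is the lattice of integer vectors with even coordinate sum, and
$D_n^+$ is its union with its translate by $(1/2,\dots,1/2)$. Multiplying the last
coordinate by $\alpha$ gives $D_n^+(\alpha)$, which is not a lattice when $n$ is
odd. The putative ground states of \cite{CKS} are $D_4$ in dimension $4$,
$D_5^+(\alpha)$ in dimension $5$, $D_7^+(\alpha)$ in dimension $7$, $E_8$ in
dimension $8$, and $D_9^+$ in dimension $9$. In dimension $6$ they are $E_6$,
$E_6^*$, and, near $c=1$, a further family $\sP_6(\alpha)$. Coulangeon and
Sch\"urmann \cite{CoS} have studied the local optimality of $D_n^+$.

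Cohn, Kumar, Reiher, and Sch\"urmann \cite{CKRS} translated formal duality into a
problem about finite abelian groups, and most later work has been on that side
(see, for example, \cite{Sch,M,LPS}). They also posed two geometric problems. The
first is to explain why ground states should have formal duals. The second is to
decide which of the tight packings of Conway and Sloane \cite{CS1} have them. They
settled the second problem in dimension $3$, with the help of a computer.

For the first problem, we consider configurations in $\R^n$ such that the Weyl
group of a root lattice $R$, centered at any particle, consists of symmetries. The
number of particles in a period is unrestricted. Theorem~\ref{theorem:duality}
shows that the ground states in this class come in formally dual pairs when $R$ is
$A_1$, $A_2$, $D_m$ with $m\ge4$, $E_6$, $E_7$, or $E_8$ and has rank $n-1$. It
also gives formally dual ground states when $R$ is $A_2$, $D_4$, $E_6$, or $E_8$
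and has rank $n-2$. For $R=D_{n-1}$, every ground state is similar to some
$D_n^+(\alpha)$. The families obtained in this way contain all the structures
above except $\sP_6(\alpha)$. The reason is that the energy splits into
one- or two-dimensional Gaussian energies with nonnegative coefficients, and these
can all be minimized at once. For $D_{n-1}$, the nonnegativity follows from
Jacobi's identity $\vartheta_3^4=\vartheta_2^4+\vartheta_4^4$ and holds precisely
when $n\ge5$, which is where non-lattice ground states first appear in \cite{CKS}.
Energies of particular layered configurations have been compared in \cite{CK2,BP},
and Salmon \cite{Sa} has proved sharp density bounds for fibered packings.

We solve the second problem completely. There are infinitely many periodic tight
packings in each of dimensions $3$, $5$, $6$, $7$, and $9$.
Theorem~\ref{theorem:tight} shows that exactly six of the non-lattice ones have
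formal duals: the packings $\Lambda_5^2$, $\Lambda_6^2$, $\Lambda_7^3$, and $D_9^+$
known from \cite{CKS}, and two stackings of $E_8$. The proof uses no computer
calculations. Its main difficulty is in dimension $9$, where the period can be any
integer, so that one faces a special case of the classification problem for groups
with an arbitrary cyclic factor.

We do not prove formal duality for unrestricted ground states, and it is unlikely
to hold in every dimension \cite{CCV,P}. Nor do we settle the conjecture of
\cite{CKRS} on cyclic groups.

\section{Formal duality and fibered configurations} \label{section:defns}

Write $e(t)=e^{2\pi it}$. Let $\sP=\bigcup_{j=1}^N(\Lambda+v_j)$ be a periodic
configuration in $\R^n$, with point density $\delta(\sP)$. Let $w_\sP(x)$ be the
proportion of points $p\in\sP$ such that $p+x\in\sP$. Thus $w_\sP(x)=1$ exactly
when $x$ is a period. The average pair sum of a function $f$ is
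\[
\Sigma_f(\sP)=\sum_x w_\sP(x)f(x),
\]
and the energy is $\Sigma_f(\sP)-f(0)$. Let $\widehat{\sP}(y)$ be the mean of
$e(\langle p,y\rangle)$ over $p\in\sP$. It equals
$N^{-1}\sum_je(\langle v_j,y\rangle)$ for $y\in\Lambda^*$ and vanishes otherwise.

Periodic configurations $\sP$ and $\sQ$ are \emph{formally dual} if
$\Sigma_f(\sP)=\delta(\sP)\Sigma_{\widehat f}(\sQ)$ for all Schwartz functions
$f$. By \cite[Remark~2.2 and Lemma~2.5]{CKRS}, this implies
$\delta(\sP)\delta(\sQ)=1$, and it is equivalent to each of the identities
\begin{equation} \label{eq:duality}
w_\sQ=|\widehat{\sP}|^2,\qquad w_\sP=|\widehat{\sQ}|^2.
\end{equation}
Having a formal dual is preserved by translations, invertible linear maps, and
products \cite[Lemmas~2.4 and~3.1]{CKRS}. The basic non-lattice example is the
formally self-dual TITO configuration $2\Z\cup(2\Z+1/2)$. We first record the
simple case of two translates.

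\begin{lemma} \label{lemma:two}
Let $\Lambda$ be a lattice and $v\notin\Lambda$. Then $\Lambda\cup(\Lambda+v)$ has
a formal dual if and only if $4v\in\Lambda$.
\end{lemma}

\begin{proof}
If $v$ has order $2$ modulo $\Lambda$, we have a lattice. If it has order $4$, then
$v\equiv b_1/4$ for some basis $b_1,\dots,b_n$ of $\Lambda$, and we have a linear
image of the product of TITO with $\Z^{n-1}$.

Conversely, a formal dual $\sQ$ has $w_\sQ(y)=\cos^2\pi\langle v,y\rangle$ on
$\Lambda^*$ and $w_\sQ=0$ elsewhere. Its period lattice is therefore
$\Gamma=\{y\in\Lambda^*\st\langle v,y\rangle\in\Z\}$, so $v$ has finite order $N$,
and
\[
|\sQ/\Gamma|=\sum_{j=0}^{N-1}\cos^2(\pi j/N)=N/2.
\]
Thus $N$ is even, and $\cos^2(\pi/N)$ is a multiple of $2/N$. Hence
$2/N\le\sin^2(\pi/N)<\pi^2/N^2$, and $N\le4$.
\end{proof}

Now let $\Lambda\subseteq\Lambda'$ be lattices in $\R^m$. We call the elements of
$A=\Lambda'/\Lambda$ \emph{colors}, and we identify the character group $\Ahat$
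with $\Lambda^*/(\Lambda')^*$. For a periodic set $B\subset\R^k$ and a periodic
coloring $u\colon B\to A$, let
\[
\sP(B,u)=\{(x,z)\in\R^m\times\R^k\st z\in B,\ x\in u(z)\}.
\]
We write $\E$ and $\Pr$ for uniform averages over a finite set or over a period. If
$B$ is a lattice and $\xi\in\Ahat$, set $s_\xi(z)=\xi(u(z))$ and
\[
\mu_\xi(y)=\big|\E_z\,s_\xi(z)e(\langle y,z\rangle)\big|^2
\qquad(y\in\R^k/B^*).
\]
By Parseval's identity, $\mu_\xi$ is a finitely supported probability measure.

\begin{lemma} \label{lemma:graph}
Suppose $B$ is a lattice and $\sP(B,u)$ has a formal dual. Then there is a function
$\phi\colon\Ahat\to\R^k/B^*$ with $\phi(0)=0$ such that
\begin{align}
\mu_\xi(y)&=\Pr\nolimits_\eta\,[\phi(\eta+\xi)-\phi(\eta)=y], \label{eq:graph1}\\
\big|\E_\eta\,\eta(b)e(\langle\phi(\eta),d\rangle)\big|^2
&=\Pr\nolimits_z\,[u(z+d)-u(z)=b] \label{eq:graph2}
\end{align}
for all $\xi\in\Ahat$, $y\in\R^k/B^*$, $b\in A$, and $d\in B$.
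\end{lemma}

\begin{proof}
Let $\sQ$ be a formal dual of $\sP=\sP(B,u)$ containing $0$. By
\eqref{eq:duality}, $w_\sQ(\xi,y)$ equals $\mu_\xi(y)$ for $\xi\in\Lambda^*$ and
vanishes for other $\xi$. So $\sQ$ is periodic under $(\Lambda')^*\times B^*$, and
it corresponds to a finite subset $T$ of $\Ahat\times\R^k/B^*$. Because $\mu_0$ is
concentrated at $0$, no two points of $T$ have the same first coordinate. Because
$|\widehat{\sQ}(x,0)|^2=w_\sP(x,0)=0$ for $x\in\Lambda'\setminus\Lambda$, the first
coordinates are equidistributed. Thus $T$ is the graph of a function $\phi$, and
the two formulas restate \eqref{eq:duality}.
\end{proof}

\section{Symmetric ground states} \label{section:ground}

\subsection{Symmetric configurations}

Let $R\subset\R^m$ be an irreducible root lattice, with roots of squared length
$2$. Let $n=m+k$, and regard $\R^m$ as the first factor of $\R^m\times\R^k$.

\begin{definition}
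A periodic configuration $\sP\subset\R^n$ is \emph{$R$-symmetric} if for each
$p\in\sP$ and each root $\alpha$ of $R$, the reflection in the hyperplane
$p+\alpha^\perp$ preserves $\sP$. For $a>0$, it is \emph{fibered over $aR$} if
$\sP+aR=\sP$ and some translate of $\sP$ lies in $aR^*\times\R^k$.
\end{definition}

\begin{lemma} \label{lemma:symmetric}
A periodic configuration is $R$-symmetric if and only if it is fibered over $aR$
for some $a>0$.
\end{lemma}

\begin{proof}
Suppose $\sP$ is $R$-symmetric and $0\in\sP$. Composing the reflections in
$\alpha^\perp$ and $p+\alpha^\perp$ shows that $\langle p,\alpha\rangle\alpha$ is a
period. The periods in $\R\alpha$ therefore form a group $a\Z\alpha$ with $a>0$,
and $a$ is independent of $\alpha$ because the Weyl group is transitive on roots.
Hence $aR$ consists of periods, and $\langle p,\alpha\rangle\in a\Z$ for all $p$
and $\alpha$. Conversely, if $\sP$ is fibered over $aR$, then the reflection in
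$p+\alpha^\perp$ sends $q\in\sP$ to $q-\langle q-p,\alpha\rangle\alpha\in q+aR$.
\end{proof}

For the rest of this section we assume that
\begin{equation} \label{eq:list}
\begin{aligned}
&k=1\text{ and $R$ is $A_1$, $A_2$, $D_m$ with $m\ge4$, $E_6$, $E_7$, or $E_8$, or}\\
&k=2\text{ and $R$ is $A_2$, $D_4$, $E_6$, or $E_8$.}
\end{aligned}
\end{equation}
The color group $A=R^*/R$ has order $h\le4$, and $h\ne2$ when $k=2$. For $R=D_m$,
let $v\in A$ be the class of $(1,0,\dots,0)$.

Let $B_\rho\subset\R^k$ be the lattice of density $\rho$ that is similar to $\Z$ or
to the hexagonal lattice. It has a unique similar sublattice $B'$ of index $h$.
Choose a bijection $u\colon B_\rho/B'\to A$. If $R=D_m$ with $m>4$, require that
points two steps apart have colors differing by $v$. Given $a>0$, set
$\rho=a^m\sqrt h$ and
\[
\sP_a=\{(ax,z)\st z\in B_\rho,\ x\in u(z)\}.
\]
This configuration is fibered over $aR$ and has density one. Any two choices of $u$
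differ by an automorphism of $R$ and a translation of $A$ (for $D_4$ this uses
triality), so $\sP_a$ is well defined up to congruence.

When $(R,k)=(D_{n-1},1)$, we have $\sP_a=aD_n^+(a^{-n})$. In the remaining cases
$u$ can be taken to be an isomorphism, and $\sP_a$ is a lattice. The family for
$(A_2,1)$ contains the face-centered and body-centered cubic lattices, the family
for $(A_2,2)$ contains $D_4$, and the family for $(D_4,2)$ contains $E_6$ and
$E_6^*$, all up to scaling.

\begin{theorem} \label{theorem:duality}
Assume \eqref{eq:list}, and call a configuration a ground state for $c$ if it
minimizes the $G_c$-energy among all $R$-symmetric periodic configurations of
density one.
\begin{enumerate}
\item For each $c>0$, some $\sP_a$ is a ground state for $c$. If $k=1$, every
ground state is congruent to some $\sP_a$.
\item The configuration $\sP_a$ is formally dual to a congruent copy of
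$\sP_{1/a}$.
\item If $\sP_a$ is a ground state for $c$, then $\sP_{1/a}$ is a ground state for
$1/c$.
\end{enumerate}
\end{theorem}

\subsection{Splitting the energy}

We use two known results: for every $c$ and $\rho$, the lattice $B_\rho$ minimizes
the $G_c$-energy among periodic configurations of density $\rho$ in $\R^k$. For
$k=1$ see \cite{CK1}, and for $k=2$ this is a case of the main theorem of the
preprint \cite{O}, which we need nowhere else. By continuity, repeated points may
be allowed.

When $k=1$, the only minimizers are the translates of $B_\rho$. Indeed, by the
triple product formula, the periodization of $G_c$ modulo $L$ is a positive
multiple of
\[
\prod_{j\ge1}\big(1+2q^{2j-1}t+q^{4j-2}\big),\qquad t=\cos(2\pi x/L),
\]
for some $q\in(0,1)$. All its derivatives in $t$ are positive on $[-1,1]$, so the
regular polygon is the unique minimizer on the circle by \cite[Theorem~1.2]{CK1}.
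Repeated points cannot give equality, since the Hermite interpolant used in that
proof lies strictly below the potential at $t=1$.

Fix $c$, and let $\Phi(\rho)=\rho\,\Sigma_{G_c}(B_\rho)$, with $\Phi(0)=0$.

\begin{lemma} \label{lemma:base}
Let $X_1,\dots,X_\ell$ be periodic multisets in $\R^k$, possibly empty, with
densities $\rho_1,\dots,\rho_\ell$ summing to $\rho>0$. Then
\[
\sum_{j=1}^\ell\rho_j\,\Sigma_{G_c}(X_j)\ge\ell\,\Phi(\rho/\ell).
\]
If $k=1$, equality holds only when each $X_j$ is a translate of $B_{\rho/\ell}$.
\end{lemma}

\begin{proof}
The left side is at least $\sum_j\Phi(\rho_j)$, so it suffices to show that $\Phi$
is strictly convex. Cut a large cube into two boxes with volume fractions $\lambda$
and $1-\lambda$, fill them with pieces of $B_\sigma$ and $B_\tau$, and repeat
periodically. Letting the cube grow and using the optimality of $B_\rho$ gives
\[
\Phi(\lambda\sigma+(1-\lambda)\tau)\le\lambda\Phi(\sigma)+(1-\lambda)\Phi(\tau).
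\]
The convexity is strict because $\Phi$ is real analytic on $(0,\infty)$ and
$\Phi(\rho)/\rho$ is unbounded as $\rho\to\infty$.
\end{proof}

For $g\in A$, let $\theta(g)=\sum_{x\in g}G_c(ax)$.

\begin{lemma} \label{lemma:chain}
We have $\theta=\sum_H\lambda_H\mathbf{1}_H$ with all $\lambda_H>0$, where $H$ runs
over the subgroups $\{0\}$ and $A$, together with $\{0,v\}$ when $R=D_m$ and $m>4$.
\end{lemma}

\begin{proof}
We have $\theta(g)=\theta(-g)>0$, and Poisson summation shows that
$\theta(0)>\theta(g)$ for $g\ne0$. This proves the lemma when $h\le3$. For $R=D_m$
and $g\notin\{0,v\}$, we have
\[
2\theta(v)=\vartheta_3^m-\vartheta_4^m,\qquad 2\theta(g)=\vartheta_2^m,
\]
where the Jacobi theta constants are evaluated at $q=e^{-\pi ca^2}$
\cite[Chapter~4]{CS2}. They are positive and satisfy
$\vartheta_3^4=\vartheta_2^4+\vartheta_4^4$. Thus $\theta(v)=\theta(g)$ for $m=4$,
and $\theta(v)>\theta(g)$ for $m>4$.
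\end{proof}

\begin{proposition} \label{prop:fixed}
For every $c>0$, the configuration $\sP_a$ minimizes the $G_c$-energy among
periodic configurations of density one that are fibered over $aR$. If $k=1$, it is
the only minimizer up to congruence.
\end{proposition}

\begin{proof}
After a translation, a competitor has the form
$\sP=\bigcup_{g\in A}(ag\times X_g)$, where the sets $X_g\subset\R^k$ are periodic
and have total density $\rho=a^m\sqrt h$. For $C\subseteq A$, let $X_C$ be the
multiset union of the $X_g$ with $g\in C$, and let $\rho_C$ be its density. The sum
of $G_c$ from a point of $ag\times\{z\}$ to all of $ag'\times\{z'\}$ is
$\theta(g'-g)G_c(z'-z)$. Lemmas~\ref{lemma:chain} and~\ref{lemma:base} therefore
give
\[
\rho\,\Sigma_{G_c}(\sP)
=\sum_H\lambda_H\sum_{C\in A/H}\rho_C\,\Sigma_{G_c}(X_C)
\ge\sum_H\lambda_H\,(A:H)\,\Phi\Big(\frac{\rho}{(A:H)}\Big).
\]
For $\sP_a$, each $X_C$ in this sum is congruent to $B_{\rho/(A:H)}$, so equality
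holds.

If $k=1$, equality forces each such $X_C$ to be an arithmetic progression of that
density. The case $H=A$ shows that the fibers are equally spaced, and $H=\{0\}$
shows that all $h$ colors repeat in a fixed cyclic order. When $H=\{0,v\}$ occurs,
it gives the remaining condition in the definition of $\sP_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:duality}]
The function $a\mapsto\Sigma_{G_c}(\sP_a)$ is continuous. It tends to infinity as
$a\to0$ or $a\to\infty$, because $aR$ and $B'$ consist of periods. It therefore has
a minimum, and (1) follows from Lemma~\ref{lemma:symmetric} and
Proposition~\ref{prop:fixed}.

For $(R,k)=(D_{n-1},1)$, part (2) is the duality between $D_n^+(\alpha)$ and a copy
of $D_n^+(1/\alpha)$ proved in \cite[Section~VI]{CKS}. Otherwise $\sP_a$ is a
lattice whose intersections with $\R^m$ and $\R^k$ are $aR$ and $B'$, and whose
projections are $aR^*$ and $B_\rho$. Its dual has intersections $a^{-1}R$ and
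$B_\rho^*$, and projections $a^{-1}R^*$ and $(B')^*$. It is thus given by an
isomorphism $(B')^*/B_\rho^*\to A$. Since it has density one, it is congruent to
$\sP_{1/a}$.

By (2), we have $\Sigma_{G_c}(\sP_a)=c^{-n/2}\Sigma_{G_{1/c}}(\sP_{1/a})$ for all
$a$. Together with (1), this proves (3).
\end{proof}

\begin{remark}
Reflection symmetry alone does not force duality. Consider the configurations
$C+2\Z^9$, where $C$ is a binary code, scaled to density one. Each particle lies on
nine orthogonal mirrors, and a formal dual would be of the same form up to
translation. Comparing densities shows that it can exist only if $|C|$ divides
$512$. For large $c$, the ground state in this class maximizes
$|C|\min(d/4,1)^{9/2}$, where $d$ is the minimum distance of $C$. The shortened
Best code gives $20$. If $|C|$ is a power of $2$, the value is at most $16$, by the
Hamming bound for $d\ge3$ and trivially for $d\le2$. So these ground states have no
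formal duals.
\end{remark}

\section{Tight packings} \label{section:tight}

The tight packings described by Conway and Sloane \cite{CS1} belong to the
following families. In (2) and (3) the minimal distance is $\sqrt2$.
\begin{enumerate}
\item For $n=1,2,4,8$, the lattices $\Z$, $A_2$, $D_4$, and $E_8$, and for $n=3$,
the Barlow packings.
\item For $n=5,6,7$, the configurations $\sP(B,u)$ with colors in $D_4^*/D_4$. Here
$B$ is $\Z$, the hexagonal lattice, or a Barlow packing, with minimal distance $1$,
and points at distance $1$ have different colors.
\item For $n=9$, the packings that are unions of congruent copies of $E_8$, one in
each hyperplane $\R^8\times\{j\}$ with $j\in\Z$, and the packings of the form
$D_9\cup(D_9+v)$. The copies of $E_8$ need not be translates of each other.
\end{enumerate}

The deep holes of $E_8$ are the halves of its vectors of squared length $4$, up to
translation by $E_8$ \cite[Chapter~4]{CS2}. They form $135$ classes in
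$\frac12E_8/E_8$, namely the nonzero singular vectors for the natural quadratic
form on $E_8/2E_8$. Given two distinct classes $x$ and $y$, the \emph{alternating
stacking} has layers that are translates of $E_8$, with successive offsets
$x,y,x,y,\dots$. The automorphisms of $E_8$ induce the full orthogonal group modulo
$2$, so by Witt's theorem there are at most two alternating stackings up to
congruence, according as $x+y$ is singular or not. They are distinct, since all
squared distances are integers in the first case, while $9/2$ occurs in the second.
Neither has the squared distance $9/4$ of $D_9^+$.

\begin{theorem} \label{theorem:tight}
A periodic packing in the families above has a formal dual if and only if it is
congruent to a lattice, to $\Lambda_5^2$, $\Lambda_6^2$, $\Lambda_7^3$, or $D_9^+$,
or to one of the two alternating stackings of $E_8$.
\end{theorem}

Existence comes from Lemma~\ref{lemma:two}, which applies directly to $D_9^+$. For
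the other cases, suppose that $2A=0$, that $B$ is a lattice, and that $u$ factors
through a surjection $B\to\Z/4\Z$, with $u(0)=0$ and $u(j+2)-u(j)$ a nonzero
constant. The fibers over the even classes form a lattice, and those over the odd
classes form its translate by a vector of order $4$. So $\sP(B,u)$ has a formal
dual and is not a lattice. The rest of the proof shows that there are no other
examples.

\subsection{Barlow packings as bases}

The next lemma allows any color group. The case $m=0$ is
\cite[Proposition~5.1]{CKRS}.

\begin{lemma} \label{lemma:barlow}
If $B$ is a periodic Barlow packing and $\sP(B,u)$ has a formal dual, then $B$ is
face-centered cubic.
\end{lemma}

\begin{proof}
After rescaling the last coordinate, $B=\bigcup_j(H+a_jt)\times\{j\}$. Here $H$ is
the hexagonal lattice, $t$ is a deep hole, $a_j\in\Z/3\Z$, and $a_{j+1}\ne a_j$.
Let $H'=H+\Z t$. A formal dual $\sQ$ is periodic under the dual $\Gamma$ of
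$\Lambda'\times H'\times\Z$. The image $K$ of $\{0\}\times H^*\times\R$ in
$\R^n/\Gamma$ is isomorphic to $\Z/3\Z\times\R/\Z$, and on this subgroup
\[
w_\sQ(i,y)=\big|\E_j\,e(ia_j/3+yj)\big|^2.
\]

Partition $\sQ/\Gamma$ by cosets of $K$. Since $w_\sQ(0,y)=0$ for $y\ne0$, each
part has at most three points. The mean size of the part containing a random point
is the sum of $w_\sQ$ over $K$, which is $3$ by Parseval's identity. So every part
is a translate of a triple $\{(i,y_i)\st i\in\Z/3\Z\}$, and the measure
$w_\sQ(1,\cdot)$ is the distribution of $y_{i+1}-y_i$, averaged over the triples.
Now
\[
\sum_yw_\sQ(1,y)\cos2\pi y=\E_j\cos\frac{2\pi(a_{j+1}-a_j)}3=-\frac12,
\]
while each triple satisfies
\[
\frac13\sum_i\cos2\pi(y_{i+1}-y_i)=-\frac12+\frac16\Big|\sum_ie(y_i)\Big|^2.
\]
Hence $\sum_ie(y_i)=0$ for every triple, and $w_\sQ(1,\cdot)$ is supported on
$\pm1/3$. The sequence $a_j$ then has period $3$, as required.
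\end{proof}

\subsection{Dimensions five, six, and seven}

Suppose that $\sP(B,u)$ belongs to family (2) and has a formal dual. By
Lemma~\ref{lemma:barlow}, we may assume that $B$ is a lattice similar to $A_k$,
with $k\le3$. Take $\phi$ from Lemma~\ref{lemma:graph}, and for $d\in B$ let
\[
X(d)=\big(e(\langle\phi(\eta),d\rangle)\big)_{\eta\in\Ahat}.
\]
Then $X$ is a homomorphism to a group of vectors with four unimodular entries, the
first of which is $1$. By \eqref{eq:graph2} with $b=0$, the vector $d$ is a period
of $u$ if $X(d)$ is trivial. Also, $u(z+d)\ne u(z)$ for all $z$ if and only if the
entries of $X(d)$ sum to zero.

Let $d$ be a minimal vector. The entries of $X(d)$ sum to zero, so they are
$1,-1,\omega,-\omega$ in some order. Choose $\xi$ to be a position of the entry
$\omega$ in this pairing. By \eqref{eq:graph1}, we have
$e(\langle y,d\rangle)=\omega^{\pm1}$ on the support of $\mu_\xi$, and therefore
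\[
s_\xi(z+d)+s_\xi(z-d)=(\omega+\overline\omega)s_\xi(z).
\]
Since $s_\xi=\pm1$, we get $\omega^4=1$. Thus $X(d)$ is a permutation of
$(1,1,-1,-1)$ or of $(1,i,-1,-i)$.

If all minimal vectors are of the first kind, then $X(B)$ is contained in the group
of order $4$ formed by those permutations and the identity. Suppose instead that
$d$ is of the second kind, and let $d'$ be a minimal vector such that $d'-d$ is also
minimal. Then $X(d')$ is orthogonal to both $X(0)$ and $X(d)$, so
$X(d')=\alpha X(2d)+\beta X(3d)$ for some complex numbers $\alpha$ and $\beta$. The
equations $|\alpha+i^j\beta|=1$ force $\alpha\beta=0$, and so $X(d')$ is a power of
$X(d)$. These vectors $d'$ generate $B$ together with $d$, and hence $X(B)$ is
cyclic of order $4$.

In either case, the entries of each nontrivial element of $X(B)$ sum to zero. So
$u$ induces an injection $B/\ker X\to A\cong(\Z/2\Z)^2$. In the first case every
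such injection is affine, and $\sP(B,u)$ is a translate of a lattice. In the second
case $u$ comes from a bijection $\Z/4\Z\to A$. Then $u(j+2)-u(j)$ is a nonzero
constant, and we have seen that a formal dual exists.

Up to symmetry, $A_k$ has exactly one surjection to $\Z/4\Z$ that is nonzero on all
roots, since such a map amounts to a choice of $k+1$ distinct residues whose
differences generate. All bijections $\Z/4\Z\to A$ are equivalent under triality
and translation. So in each of dimensions $5$, $6$, and $7$ there is exactly one
non-lattice tight packing with a formal dual. These must be the known examples
$\Lambda_5^2$, $\Lambda_6^2$, and $\Lambda_7^3$ \cite[Section~6]{CKRS}.

\subsection{Dimension nine}

First suppose that $D_9\cup(D_9+v)$ has a formal dual. Then $4v\in D_9$ by
Lemma~\ref{lemma:two}, and $v$ has squared distance at least $2$ from $D_9$. If no
coordinate of $v$ lies in $\Z+1/2$, that squared distance is at most $9/16+1$.
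Otherwise it equals the squared distance from $\Z^9$, so at least eight coordinates
lie in $\Z+1/2$. Because $4v$ has even coordinate sum, the ninth lies in $\Z$ or in
$\Z+1/2$. We obtain a lattice or a copy of $D_9^+$.

\begin{lemma}
If a periodic stacking of copies of $E_8$ in family (3) has a formal dual, then its
layers are translates of each other.
\end{lemma}

\begin{proof}
Let layer $j$ be a translate of the lattice $L_j=L_j^*$. A formal dual $\sQ$ is
periodic under $\{0\}\times\Z$. By \eqref{eq:duality} and Parseval's identity in
$j$,
\[
\sum_{t\in\R/\Z}w_\sQ(y,t)=\Pr\nolimits_j\,[y\in L_j]\qquad(y\in\R^8).
\]
The case $y=0$ shows that $\sQ/(\{0\}\times\Z)$ projects injectively onto a periodic
set $\sQ'\subset\R^8$, and then the left side is $w_{\sQ'}(y)$. So all squared
distances in $\sQ'$ are even integers, and $\delta(\sQ')=\delta(\sQ)=1$. As in
\cite[Lemma~8.2]{CE}, the differences of $\sQ'$ generate an even lattice. That
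lattice has density at most one, so $\sQ'$ is a translate of it. Hence $w_{\sQ'}$
takes only the values $0$ and $1$, and all the $L_j$ coincide.
\end{proof}

The covering radius of $E_8$ is $1$, so consecutive layers differ by deep holes.
After a translation, the packing is $\sP(\Z,u)$ with colors in
$\frac12E_8/E_8\cong\F_2^8$. The following result says that the offsets alternate
between two classes, possibly equal. It completes the proof of
Theorem~\ref{theorem:tight}.

\begin{theorem} \label{theorem:stacking}
Let $A\cong\F_2^8$, and let $u\colon\Z\to A$ be periodic. If $\sP(\Z,u)$ has a
formal dual, then $u(j+2)-u(j)$ is constant.
\end{theorem}

\section{Non-existence of longer periods} \label{section:periods}

In this section, we prove Theorem~\ref{theorem:stacking}.

\subsection{Integrality}

Let $N$ be the least period of $u$, and let $2^t$ be the largest power of $2$
dividing $N$. We identify $\frac1N\Z/\Z$ with $\Z/N\Z$. The measures $\mu_\xi$ are
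supported on this group, so the function $\phi$ from Lemma~\ref{lemma:graph} takes
values in it. These values generate $\Z/N\Z$, since otherwise $u$ would have a
shorter period.

By \eqref{eq:graph1}, $\mu_\xi(y)\in2^{-8}\Z$. In particular it is rational, so by
Galois conjugation it depends only on $\xi$ and the order of $y$ (compare
\cite{CKRS,Sch}). Let $\sigma_\xi=(1+s_\xi)/2$, which takes the values $0$ and $1$,
and let
\[
\beta_\xi(y)=\sum_{j=0}^{N-1}\sigma_\xi(j)e(yj/N).
\]
For $y\ne0$, we have $|\beta_\xi(y)|^2=N^2\mu_\xi(y)/4$. This is a rational
algebraic integer, so
\begin{equation} \label{eq:mu}
\mu_\xi(y)\in2^{-8}\Z\cap4^{1-t}\Z\qquad(y\ne0).
\end{equation}
Dually, let $F_d(\eta)=e(d\phi(\eta)/N)$ and
$\widehat F_d(b)=\E_\eta\,\eta(b)F_d(\eta)$. By \eqref{eq:graph2},
$|\widehat F_d(b)|^2\in N^{-1}\Z$. Since $2^8\widehat F_d(b)$ is an algebraic
integer,
\begin{equation} \label{eq:walsh}
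|\widehat F_d(b)|^2\in2^{-t}\Z.
\end{equation}
When $t\ge1$, we write $o(\xi)$ for the total mass of $\mu_\xi$ on odd $y$. Thus
\[
o(\xi)=\Pr\nolimits_j\,[s_\xi(j+N/2)\ne s_\xi(j)].
\]

We will use two standard observations. The first is Turyn's self-conjugacy argument
\cite{T}: at a prime of a cyclotomic field that is fixed by complex conjugation, the
valuation of $\beta$ is half that of $|\beta|^2$. The second is used in
\cite[Lemma~7.1]{M}: if a set of integers lies in no single class modulo $2$ and in
no single class modulo an odd prime $p$, then two of its elements differ modulo
both. (Take two elements of opposite parity. If they agree modulo $p$, compare them
with an element of another class.) We write $\zeta_\ell=e(1/\ell)$.

\subsection{Odd primes}

\begin{lemma} \label{lemma:evenorder}
If $p$ is an odd prime and $2$ has even order modulo $p$, then $p$ does not divide
$N$.
\end{lemma}

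\begin{proof}
Suppose that $p$ divides $N$. Let $r=\lfloor t/2\rfloor$, and set $M=2^{2r-1}$ if
$r\ge1$ and $M=1$ if $r=0$. We first show that $\phi$ takes at most $2^r$ values
modulo $Mp$.

Let $\zeta=\zeta_{2^t}$, and let $F_d$ take values in $\Q(\zeta,\zeta_p)$. Since
$-1$ is a power of $2$ modulo $p$, complex conjugation fixes each prime above $2$ in
this field. Normalize the valuations so that $2$ has valuation $1$. By
\eqref{eq:walsh}, each $\widehat F_d(b)$ has valuation at least $-t/2$. If $U$ is an
affine subspace of $\Ahat$ of dimension $r+1$, then $\sum_{\eta\in U}F_d(\eta)$ is
$2^{r+1}$ times a signed sum of these coefficients. Its valuation is therefore at
least $1$ for even $t$, and at least $1/2$ for odd $t$.

Set $\varpi=1-\zeta^M$ if $r\ge1$, so that $\varpi$ is $2$ or $1-i$ according to the
parity of $t$. If $r=0$, set $\varpi=2$, and note that all valuations are then
integers. In every case the sums over $U$ are divisible by $\varpi$. Because $p$ is
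odd, Fourier inversion modulo $p$ shows that $\varpi$ divides
\[
\sum_{\eta\in U,\ \phi(\eta)\equiv\ell\ (\mathrm{mod}\ p)}\zeta^{\phi(\eta)}
\]
for each $\ell$. Now $\Z[\zeta]/(\varpi)\cong\F_2[X]/(X^M-1)$, so each fiber of
$\phi$ modulo $Mp$ meets $U$ in an even number of points. The indicator function of
a fiber is thus a polynomial of degree at most $r$ over $\F_2$. By the minimum
weight theorem for Reed--Muller codes \cite[Chapter~13]{MS}, a nonempty fiber has
density at least $2^{-r}$, with equality only for an affine subspace.

If $r=0$, then $\phi$ is constant modulo $p$, which is impossible. So $r\ge1$, and
two values of $\phi$ differ by a unit modulo $Mp$. By \eqref{eq:graph1} and Galois
invariance, all $2^{2r-2}(p-1)$ units modulo $Mp$ are differences of values. On the
other hand, at most $2^r$ values give at most $2^{2r-1}$ ordered pairs of opposite
parity. Hence $p=3$ and equality holds throughout. There are $2^r$ values, half of
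them even, and the fibers are affine subspaces of codimension $r$. Moreover, every
odd difference is a unit modulo $3M$ and comes from exactly one ordered pair.

By Galois invariance again, $o(\xi)$ is $2^{2r-1}$ times the density of the
intersection of one fiber with a translate of another. That intersection is empty or
has codimension at most $2r$, so $o(\xi)\in\{0,1/2,1\}$. The mean of $o(\xi)$ over
$\xi$ is $1/2$, because $\phi$ is even on half of $\Ahat$. Since $o(0)=0$, some
$\xi$ has $o(\xi)=1$. Then $\mu_\xi$ vanishes on multiples of $3$, which means that
\[
s_\xi(j)+s_\xi(j+N/3)+s_\xi(j+2N/3)=0.
\]
Three signs cannot sum to zero.
\end{proof}

\begin{lemma}
The period $N$ is a power of $2$.
\end{lemma}

\begin{proof}
Suppose that $p^\ell$ exactly divides $N$, where $p$ is odd and $\ell\ge1$. Then
$t\ge1$ by \eqref{eq:mu}, so some $\mu_\xi$ has an element of its support that is
prime to $2p$. Fix this $\xi$ and drop it from the notation. At least
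$2^{t-1}\varphi(p^\ell)$ elements have the same order, where $\varphi$ is Euler's
function. By \eqref{eq:mu},
\begin{equation} \label{eq:mass}
1\ge2^{t-1}\varphi(p^\ell)\max\big(4^{1-t},2^{-8}\big)\ge\varphi(p^\ell)/16.
\end{equation}
The order of $2$ is even modulo $3$, $5$, $11$, $13$, and $17$, so
Lemma~\ref{lemma:evenorder} leaves only $p^\ell=7$. Thus $N=7\cdot2^t$, the measure
$\mu$ is positive on the elements of order $N$, and \eqref{eq:mass} gives
$4\le t\le6$.

Suppose $t=6$. The $192$ elements of order $448$ must each have mass $2^{-8}$, so
$|\beta(y)|^2=196$ for these $y$, and $o(\xi)\ge3/4$. The field $\Q(\zeta_{448})$
has two primes above $2$, which are complex conjugates, so $\beta(1)$ has valuation
at least $1$ at one of them. For $y$ of order $64$, we have
$|\beta(y)|^2\in196\Z$, and hence $2$ divides $\beta(y)$.

Consider the image of $\sigma$ in
\[
(\Z[\zeta_{64}]/2)[\Z/7\Z]\cong\F_2[\Z/32\Z]\otimes(\F_2\times\F_8\times\F_8).
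\]
Its coefficients are the numbers $\sigma(j)+\sigma(j+224)$ modulo $2$, and we have
shown that it vanishes in the first component and in one of the other two. So on
each coset of $\Z/7\Z$, these coefficients form a word in the binary simplex code of
length $7$, whose weights are $0$ and $4$. This gives $o(\xi)\le4/7$, a
contradiction.

Now suppose $t$ is $4$ or $5$. For $y\ne0$, the integer $|\beta(y)|^2$ is divisible
by $49$. Since $7\equiv-1\pmod8$, the primes above $7$ in $\Q(\zeta_{56})$ are fixed
by complex conjugation. Hence $7$ divides $\beta(y)$ when $y$ has order $7$, $14$,
$28$, or $56$. Let $n_{i,\ell}$ be the sum of $\sigma(j)$ over $j\equiv i\pmod8$ and
$j\equiv\ell\pmod7$ in one period. Fourier inversion modulo $8$ shows that $7$
divides $\sum_\ell n_{i,\ell}\zeta_7^\ell$, so for fixed $i$ the $n_{i,\ell}$ are
congruent modulo $7$. They lie between $0$ and $4$, so they are equal. Therefore the
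polynomial
\[
W(X)=\sum_{j=0}^{N-1}\sigma(j)\zeta_7^jX^j
\]
is divisible by $X^8-1$ in $\Z[\zeta_7][X]$.

It follows that $2$ divides $W(\zeta_{16})$. So $\mu(y)\in4^{2-t}\Z$ for the $48$
elements $y$ of order $112$. If $t=4$, their total mass is a positive multiple of
$3$, which is absurd. If $t=5$, it is a multiple of $3/4$, and it must vanish
because the $96$ elements of order $224$ have total mass at least $3/8$. But then
$X^{16}-1$ divides $W$, so $2$ divides $W(\zeta_{32})$. The elements of order $224$
now have total mass at least $96/64$, which is again absurd.
\end{proof}

\subsection{Powers of two}

We may now assume that $N=2^t$ with $t\ge2$. Let $F=F_{N/2}=(-1)^\phi$ and
$D(j)=u(j+N/2)-u(j)$. The numbers $\widehat F(b)$ are rational, and
\eqref{eq:graph2} gives
\begin{equation} \label{eq:half}
\widehat F(b)^2=\Pr\nolimits_j\,[D(j)=b],\qquad
o(\xi)=\sum_{\xi(b)=-1}\widehat F(b)^2.
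\end{equation}
Because $2A=0$, the sequence $D$ has period $N/2$, so
$\widehat F(b)^2\in2^{1-t}\Z$. If $t=2$, then each of these rational squares is $0$
or $1$. Thus $D$ is constant, as Theorem~\ref{theorem:stacking} asserts.

It remains to rule out $t\ge3$. We have
\[
\beta_\xi(1)=\sum_{j=0}^{N/2-1}\big(\sigma_\xi(j)-\sigma_\xi(j+N/2)\big)\zeta_N^j,
\qquad|\beta_\xi(1)|^2=2^{t-1}o(\xi).
\]
We claim that $o(\xi)\in2^{3-t}\Z$ for every $\xi$. Given the claim, $2$ divides
$\beta_\xi(1)$. Its coefficients in the power basis lie in $\{0,\pm1\}$, so they all
vanish. Then $u$ has period $N/2$, contrary to the choice of $N$.

To prove the claim, let $r=\lfloor(t-1)/2\rfloor\ge1$. The numbers
$2^r\widehat F(b)$ are integers, and
\[
\sum_{\xi(b)=-1}2^r\widehat F(b)=2^r\,\frac{F(0)-F(\xi)}2
\]
is even. The sum of their squares is then even as well, so $o(\xi)\in2^{1-2r}\Z$ by
\eqref{eq:half}. This is the claim when $t$ is even.

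When $t$ is odd, it shows that $|\beta_\xi(1)|^2$ is even, so $1-\zeta_N^{N/4}$
divides $\beta_\xi(1)$. The coefficients of $\zeta_N^j$ and $\zeta_N^{j+N/4}$ thus
have the same parity, which says that $\xi(D(j))=\xi(D(j+N/4))$. As this holds for
all $\xi$, the sequence $D$ has period $N/4$, and $\widehat F(b)^2\in2^{2-t}\Z$.
Since $t$ is odd, a rational square in $2^{2-t}\Z$ lies in $2^{3-t}\Z$. The claim
follows from \eqref{eq:half}, and this completes the proof of
Theorem~\ref{theorem:stacking}.

\section{Open questions}

Theorem~\ref{theorem:duality} derives duality from symmetry, but it does not explain
the symmetry. Can one prove that a ground state in $\R^5$, $\R^7$, or $\R^9$ must be
$D_{n-1}$-symmetric, for some range of $c$? It would also be good to account for
$\sP_6(\alpha)$. Its natural fibers are copies of $D_3$, for which
Lemma~\ref{lemma:chain} fails.

Does Theorem~\ref{theorem:stacking} hold for colors in $\F_2^m$ for every $m$? Our
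proof uses $m=8$ only to exclude primes modulo which $2$ has odd order. The same
failure of self-conjugacy is an obstacle to the conjecture on cyclic groups.

Finally, Park \cite{P} has found configurations in dimensions $10$, $11$, and $12$
that have no formal duals and whose diffraction gaps exceed those of all known
lattices. They suggest that unrestricted ground states in these dimensions have no
formal duals when $c$ is small. Can this be proved in any dimension?

\end{document}
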